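# Bounds on nuclear suppression of $J/\psi$ photoproduction in heavy-ion UPCs and leading twist nuclear shadowing for arbitrary cross section fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds that connect the nuclear suppression factor $S_{Pb}(x)$ for coherent $J/\psi$ photoproduction in ultraperipheral collisions (UPCs) with other small-$x$ observables. They hold for every non-negative distribution of rescattering cross sections, and so do not involve the parameter $\sigma_{\rm soft}$ of the leading twist approximation (LTA) for nuclear shadowing. We find the exact minimum of the incoherent suppression factor $S_{\rm inc}$ at given $S_{Pb}>0.453$, and show that $S_{\rm inc}\ge0.33\,S_{Pb}^2$ however opaque the nucleus is. The central values of the CMS incoherent data then imply $S_{Pb}\le0.60$ at $x\approx6.5\times10^{-5}$, without using the coherent data, whose normalization there is in question. We also obtain optimal two-sided bounds on the gluon ratio $R_g$ in lead and on the suppression in light nuclei, and show that the usual LTA formula is one of the two extreme cases. For $S_{Pb}=0.62$ and the HERA value $\sigma_2=21$ mb at $x=10^{-3}$, they give $0.649\le R_g\le0.655$ in lead and $0.78\le S_O\le0.83$ in oxygen.

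## I. Introduction

Heavy ions that miss each other at the Large Hadron Collider (LHC) still interact through their photon fields, and such UPCs are at present the main source of data on high-energy photon-nucleus scattering [1]. Coherent $J/\psi$ photoproduction is of special interest because its amplitude follows the gluon density of the target at $x=M_{J/\psi}^2/W_{\gamma p}^2$. Nuclear effects in this process are summarized by $S_{Pb}(x)$, the square root of the ratio of the cross section to its impulse approximation (IA) [2].

Guzey and Strikman [3] fitted $S_{Pb}(x)$ for $10^{-5}<x<0.05$, relying at small $x$ on the neutron-tagged CMS [4] and ALICE [5] data. They identified it with $R_g=g_A/(Ag_p)$ and found agreement with LTA [6]. In LTA, double scattering is fixed by the cross section $\sigma_2$ measured in diffraction at HERA. Higher rescatterings are modeled by one effective cross section $\sigma_{\rm soft}$, whose variation gives the theoretical band. The difference between $S_{Pb}$ and $R_g$ has been estimated within the same model [3,7].

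The situation has since become less clear. Dyndal and Harland-Lang [8] showed that hadrons from electromagnetic dissociation (EMD) can violate the experimental exclusivity vetoes. Their correction roughly doubles the cross section at the highest energies and makes $S_{Pb}(x)$ essentially flat for $x<0.005$. The corrected data admit a joint saturation fit with the proton data [9], and asymmetric beams have been proposed as another route to $S_{Pb}$ [10]. CMS has measured the energy dependence of incoherent production [11] and found that neither LTA nor saturation models describe it over the whole range. The relations between coherent and incoherent production, and between heavy and light nuclei, have so far been calculated model by model; see Ref. [12] for a recent study.

In this paper, we bound these relations over all distributions of rescattering cross sections. This gives an independent limit on $S_{Pb}(x)$ from incoherent data, replaces the identification $S_{Pb}=R_g$ by optimal inequalities, and removes $\sigma_{\rm soft}$ from the extrapolation to light nuclei. We use the formalism of cross section fluctuations [6,13]. The eikonal and two-component models that serve as our reference solutions were compared in Ref. [14], where it was noted that fluctuations reduce shadowing at fixed $\sigma_2$. Counting sign changes is a classical method for moment problems [15]. We apply it to a constraint that is quadratic in the unknown distribution. To our knowledge, the resulting bounds are new.

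The paper has two main parts. Section II defines the suppression factors, derives the bounds on incoherent production, and compares them with the data. Section III treats gluon shadowing in lead and in light nuclei. We conclude in Sec. IV.

## II. Nuclear suppression factors for arbitrary cross section fluctuations

### A. Nuclear gluon distribution and definition of the suppression factors

We work at fixed $x\lesssim0.005$ and $Q_0^2=3$ GeV$^2$, and neglect longitudinal momentum transfer, antishadowing, and nucleon correlations. The gluon distribution at impact parameter $\vec b$ then depends only on the nuclear thickness $T(\vec b)$. Writing $g_A(x,\vec b)=g_p(x)\,G(T(\vec b))$, one has [6,13]

$$
G(T)=\int dw(\kappa)\,\frac{1-e^{-\kappa T}}{\kappa}\,,\qquad \phi(T)\equiv G'(T)=\int dw(\kappa)\,e^{-\kappa T}. \tag{1}
$$

Here $\kappa=\sigma/2\ge0$ is half the cross section of a configuration of the projectile. The weight $dw\propto\sigma P(\sigma)d\sigma$, where $P(\sigma)$ is the distribution of cross sections, is normalized to unity and is the same for all nuclei. Its mean is $\kappa_2=\sigma_2/2$. We assume only that $w$ is non-negative and has a finite mean. Hence $G$ is increasing and concave, and $G/T$ is non-increasing.

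Equation (1) contains two important special cases,

$$
G_\kappa(T)=\frac{1-e^{-\kappa T}}{\kappa}\,,\qquad \hat G(T)=\lambda T+(1-\lambda)\,G_{\kappa_s}(T)\,,\quad\lambda=1-\frac{\kappa_2}{\kappa_s}\,. \tag{2}
$$

The first is the eikonal model. The second, with $\kappa_s=\sigma_{\rm soft}/2$, is the LTA formula used in Ref. [3]. Equation (1) also covers eikonalized dipole models with a non-negative photon-$J/\psi$ overlap, and the fan-diagram form $G=T/(1+aT)$, for which $dw=\kappa e^{-\kappa/a}d\kappa/a^2$.

Let $\langle F\rangle=A^{-1}\int d^2\vec b\,TF$ denote an average over nucleons. By Parseval's theorem, the $t$-integrated coherent cross section is proportional to $\int d^2\vec b\,G^2$. Therefore

$$
S_A^2=\frac{\int d^2\vec b\,G^2}{\int d^2\vec b\,T^2}\,,\qquad R_g=\Big\langle\frac GT\Big\rangle,\qquad S_{\rm inc}=\langle\phi^2\rangle . \tag{3}
$$

The factor $S_{\rm inc}$ is the ratio of the incoherent cross section to its IA value, with no square root. For $G=\hat G$ it is the standard LTA expression [7,16]. It assumes that all configurations produce the meson on the struck nucleon with the same $t$ dependence and the same share of nucleon dissociation. For independent nucleons, the omitted multinucleon terms in the variance of the amplitude are non-negative, so they cannot spoil a lower bound on $S_{\rm inc}$.

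As in Ref. [3], interpreting $G$ as a gluon distribution presupposes leading-order gluon dominance. Relations among the suppression factors themselves do not need this interpretation.

We have set the ratio $\eta$ of the real to imaginary parts to zero. In the prescription of Ref. [3], $\eta\neq0$ adds to $G$ the term $\int dw\,e^{-\kappa T}(1-\cos\eta\kappa T)/\kappa$, which lies between $0$ and $\eta^2T/(2e)$. For $\eta=0.17$, it raises $S_A$ and $R_g$ by less than $0.006$ for any $w$.

### B. Nuclear thickness and eikonal reference values

The nucleus enters Eq. (3) only through the distribution $m(u)$ of its nucleons in $u=T/T_0$. For lead we use

$$
\langle F\rangle=\int_0^1du\,m(u)F\,,\qquad m(u)=\frac{1+8u^3}{3}\,,\qquad T_0=2.09\ {\rm fm}^{-2}, \tag{4}
$$

which corresponds to the profile

$$
\pi b^2=\frac{A}{3T_0}\Big[\ln\frac1u+\frac83(1-u^3)\Big].
$$

This is a close analytic substitute for the Woods-Saxon density with radius $6.624$ fm and diffuseness $0.549$ fm [17]. That density gives $T=2.12$, $2.10$, $2.02$, $1.88$, $1.67$, $1.34$, $0.83$, $0.31$, $0.07$, $0.01$ fm$^{-2}$ at $b=0,1,\dots,9$ fm. Its moments $\langle T^n\rangle$ for $n=1,2,3$ are $1.46$, $2.43$, $4.27$ in units of fm$^{-2n}$, while Eq. (4) gives $1.46$, $2.43$, $4.24$.

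Define $k=\kappa T_0$, $J_n(k)=\int_0^1du\,u^ne^{-ku}$, and ${\rm Ein}(k)=\int_0^1du\,(1-e^{-ku})/u$. For the eikonal solution $G_\kappa$, direct integration gives

$$
\begin{aligned}
S^2(k)&=\frac{2\,{\rm Ein}(k)-{\rm Ein}(2k)+\frac83-16J_2(k)+8J_2(2k)}{2.1\,k^2}\,,\\
R(k)&\equiv\langle G_\kappa/T\rangle=\frac{{\rm Ein}(k)+\frac83-8J_2(k)}{3k}\,,\\
I(k)&\equiv\langle e^{-2\kappa T}\rangle=\frac{J_0(2k)+8J_3(2k)}{3}\,,\\
U(k)&\equiv\langle (G_\kappa/T)^2\rangle=\frac{2k[{\rm Ein}(2k)-{\rm Ein}(k)]-(1-e^{-k})^2+4-16J_1(k)+8J_1(2k)}{3k^2}\,.
\end{aligned}\tag{5}
$$

Table I lists these functions. All numerical values in this paper were evaluated by hand from the formulas given.

**Table I.** Eikonal reference values for lead. The last two columns are explained in Sec. III B.

| $k$ | $2\kappa$ (mb) | $S$ | $R$ | $I$ | $U$ | $T_c$ (fm$^{-2}$) | $S_O^{\max}$ |
|---|---|---|---|---|---|---|---|
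| 0.5 | 4.8 | 0.827 | 0.846 | 0.515 | 0.718 | 1.39 | 0.931 |
| 1.0 | 9.6 | 0.696 | 0.726 | 0.287 | 0.535 | 1.32 | 0.870 |
| 1.5 | 14.4 | 0.595 | 0.632 | 0.175 | 0.412 | 1.24 | 0.815 |
| 2.0 | 19.1 | 0.516 | 0.557 | 0.117 | 0.327 | 1.16 | 0.765 |
| 2.5 | 23.9 | 0.453 | 0.496 | 0.085 | 0.266 | 1.08 | 0.720 |
| 3.0 | 28.7 | 0.402 | 0.446 | 0.066 | 0.221 | | |
| 4.0 | 38.3 | 0.327 | 0.370 | 0.045 | 0.162 | | |
| 5.0 | 47.8 | 0.274 | 0.316 | | 0.125 | | |

### C. Comparison of an arbitrary distribution with the eikonal solution

Since $S(k)$ falls monotonically from 1 to 0, any $w$ defines a unique $k=\tilde\kappa T_0$ through $S(k)=S_{Pb}$. From now on $k$ has this meaning. We write $\tilde G=G_{\tilde\kappa}$ and $\Delta=G-\tilde G$. Then $\Delta(0)=0$ and

$$
\Delta'(T)=e^{-\tilde\kappa T}c(T)\,,\qquad c(T)=\int dw\,e^{(\tilde\kappa-\kappa)T}-1\,. \tag{6}
$$

The function $c$ is convex and vanishes at $T=0$, so $c/T$ is non-decreasing. Thus $c$ changes sign at most once, from negative to positive. Integration from zero preserves this property. Hence there is a $T_*$ such that $\Delta\le0$ for $T<T_*$ and $\Delta\ge0$ for $T>T_*$.

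The difference $G^2-\tilde G^2$ has the same sign as $\Delta$, and its integral over $\vec b$ vanishes by the choice of $k$. For any non-increasing function $\omega(T)$, it follows that

$$
\int d^2\vec b\;\omega\,(G^2-\tilde G^2)=\int d^2\vec b\,[\omega(T)-\omega(T_*)]\,(G^2-\tilde G^2)\le0\,, \tag{7}
$$

because the last integrand is nowhere positive. The inequality is reversed if $\omega$ is non-decreasing, or if the two signs occur in the opposite order. Equation (7) holds for any nuclear profile.

### D. Bounds on the incoherent suppression factor

We show that

$$
I(k)\le S_{\rm inc}\le U(k)\,. \tag{8}
$$

The upper bound holds for all $k$. The lower bound holds for the profile (4) and $k\le2.5$, which covers $S_{Pb}>0.453$. It is optimal, since the eikonal solution attains it.

For the upper bound, concavity gives $\phi\le G/T$. Equation (7) with $\omega=1/T$ then gives $\langle\phi^2\rangle\le\langle(G/T)^2\rangle\le U(k)$.

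For the lower bound, apply Eq. (7) with the non-decreasing function $\omega=T/(G+\tilde G)$. This gives $\langle\Delta\rangle\ge0$. After an integration by parts,

$$
\int_0^1du\,M(u)\,e^{-ku}c\ge0\,,\qquad M(u)=\int_u^1du'\,m(u')=\frac{3-u-2u^4}{3}\,. \tag{9}
$$

On the other hand, $\phi=e^{-ku}(1+c)$ and $(1+c)^2\ge1+2c$, so

$$
S_{\rm inc}-I(k)\ge2\int_0^1du\,m(u)\,e^{-2ku}c\,. \tag{10}
$$

Introduce $p\propto Me^{-ku}$ and $q\propto me^{-2ku}$, normalized by $\int_0^1du\,up=\int_0^1du\,uq=1$. By Eqs. (9) and (10), it is enough to prove $\int_0^1du\,c\,(q-p)\ge0$. Regard $c$ as a function of $u$ and use Taylor's formula, $c(u)=c'(0)u+\int_0^ud\tau\,(u-\tau)c''(\tau)$. The linear term drops out, leaving

$$
\int_0^1du\,c\,(q-p)=\int_0^1d\tau\,c''(\tau)Z(\tau)\,,\qquad Z(\tau)=\int_\tau^1du\,(u-\tau)(q-p)\,. \tag{11}
$$

Since $c''\ge0$, it remains to show $Z\ge0$. This is a property of the nuclear profile and does not involve $w$. We have $Z(0)=Z(1)=Z'(1)=0$ and $Z''=q-p$, and we need two further facts.

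First, consider

$$
\frac{d}{du}\ln\frac qp=-k+\frac{24u^2}{1+8u^3}+\frac{1+8u^3}{3-u-2u^4}\,. \tag{12}
$$

The last term is positive and increasing. The middle term increases for $u^3\le1/4$, and is at least $8/3>k$ for $1/4\le u^3\le1$. Hence $q/p$ has at most one turning point, a minimum, and it diverges at $u=1$. The signs of $Z''$ therefore follow the order $(+,-,+)$, where the initial intervals may be absent.

Second, $Z'(0)=1/\bar u_p-1/\bar u_q$, where the mean values of $u$ in the two distributions are

$$
\bar u_p=\frac{3J_1(k)-J_2(k)-2J_5(k)}{3J_0(k)-J_1(k)-2J_4(k)}\,,\qquad\bar u_q=\frac{J_1(2k)+8J_4(2k)}{J_0(2k)+8J_3(2k)}\,. \tag{13}
$$

Both decrease with $k$, since their derivatives are negative multiples of variances. Three comparisons thus establish $\bar u_q>\bar u_p$ on the whole interval $0\le k\le2.5$:

$$
\begin{aligned}
\bar u_q(1.5)=0.447&>\bar u_p(0)=0.397\,,\\
\bar u_q(2)=0.359&>\bar u_p(1.5)=0.308\,,\\
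\bar u_q(2.5)=0.285&>\bar u_p(2)=0.283\,.
\end{aligned}\tag{14}
$$

Consequently $Z'$ starts positive, may rise, then falls, and finally rises to zero. It changes sign once, from positive to negative. As $Z$ vanishes at both ends, $Z\ge0$. This proves Eq. (8).

A weaker lower bound holds at any opacity and does not use Eq. (1). Let $G(T)$ be any differentiable function with $G(0)=0$. It may be complex, in which case the squares in Eq. (3) are squared moduli. The Sobolev inequality in the plane [18] states that $\int d^2\vec b\,|G|^2\le(4\pi)^{-1}(\int d^2\vec b\,|\nabla G|)^2$. With $\nabla G=\phi\nabla T$, the Cauchy-Schwarz inequality gives

$$
\int d^2\vec b\,|G|^2\le\frac1{4\pi}\int d^2\vec b\,\frac{|\nabla T|^2}{T}\int d^2\vec b\,T|\phi|^2 .
$$

Dividing by $\int d^2\vec b\,T^2=A\langle T\rangle$, we obtain

$$
S_{\rm inc}\ge h\,S_A^2\,,\qquad h=\frac{4\pi\langle T\rangle}{\int d^2\vec b\,|\nabla T|^2/T}\,. \tag{15}
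$$

For the profile (4),

$$
h=0.7\left[\int_0^1du\,\frac{\ln(1/u)+\frac83(1-u^3)}{1+8u^3}\right]^{-1}=\frac{0.7}{2.117}=0.33\,. \tag{16}
$$

The best possible constant is at most $0.41$, the value of $I/S^2$ at $k=3$.

It is known that incoherent production on an opaque nucleus comes from its surface [19]. Equation (15) makes this quantitative. As long as Eq. (3) applies, the incoherent-to-coherent ratio in lead cannot fall below about one third of its IA value. The vanishing ratio often associated with the black disk limit needs a sharp edge, for which $h=0$. A ratio that levels off with energy, as observed in Ref. [11], is therefore not by itself evidence against a black interior.

### E. Comparison with data on $J/\psi$ photoproduction in Pb-Pb UPCs

All functions in Table I are monotonic, so Eq. (8) converts a measured $S_{\rm inc}$ into limits on $S_{Pb}$. Table II gives the limits for the rounded values quoted in the text of Ref. [11].

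**Table II.** Limits on $S_{Pb}$ from the incoherent data. Ranges correspond to the quoted ranges of central values and are not confidence intervals.

| $x$ | $S_{\rm inc}$ | Lower limit on $S_{Pb}$ | Upper limit on $S_{Pb}$ |
|---|---|---|---|
| $(3-6)\times10^{-3}$ | 0.4–0.5 | 0.58–0.67 | 0.77–0.82 |
| $\approx10^{-3}$ | 0.25 | 0.44 | 0.67 |
| $(0.65-1)\times10^{-4}$ | 0.14–0.18 | 0.30–0.35 | 0.55–0.60 |

The first row lies at the edge of our approximations. Its upper limit is at the low end of the coherent result, $0.8-0.9$ [4]. The second row agrees with the coherent value of about $0.6$ [2,5].

The third row bears on the EMD correction. The published CMS value at $x\approx6\times10^{-5}$, $S_{Pb}=0.4-0.5$ [4], satisfies both limits. Doubling the cross section, as in Ref. [8], moves it to roughly $0.57-0.71$. The incoherent data offer a separate check, because there the two photon energies are distinguished by the direction of the neutrons. That method does not rely on the flux for mutual dissociation, which drives the correction in Ref. [8].

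According to Eq. (8), a flat $S_{Pb}=0.62$ requires $S_{\rm inc}\ge0.20$, slightly above the measured range. The value $S_{Pb}=0.70$ requires $S_{\rm inc}\ge0.29$, which is $1.6-2.1$ times the measurement. No choice of $w$ avoids these requirements. The central values thus allow only the lower part of the corrected range.

This does not yet exclude a flat $S_{Pb}(x)$. The incoherent data have systematic errors of $10-18\%$, their IA reference is extrapolated in energy, and they need their own veto correction on the target side. Each $10\%$ increase of $S_{\rm inc}$ raises the upper limit by about $0.02$.

## III. Leading twist nuclear shadowing without a model for $\sigma_{\rm soft}$

### A. Gluon shadowing in lead

For any nuclear profile, the gluon ratio obeys

$$
S_{Pb}\le R_g\le R(k)\,. \tag{17}
$$

The upper bound is Eq. (7) with $\omega=1/(G+\tilde G)$. For the lower bound, note that $G-S_{Pb}T$ is concave and vanishes at zero, so it is first non-negative and then non-positive. We repeat the argument of Eq. (7) with $S_{Pb}T$ in place of $\tilde G$ and $\omega=1/(G+S_{Pb}T)$.

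Both bounds are optimal. The upper one is attained by $\tilde G$, and the lower one is approached by $\hat G$ with $\kappa_s\to\infty$ at fixed $\lambda$. The identification $R_g=S_{Pb}$ used in Refs. [3,8] therefore never overestimates $R_g$. Throughout Table I, it underestimates it by less than $0.045$.

The interval shrinks when $\sigma_2$ is known. Jensen's inequality gives $\phi\ge e^{-\kappa_2T}$, so the data require $\kappa_2\ge\tilde\kappa$. Next,

$$
T-\hat G=\kappa_2\int_0^Tdt\,\frac{1-e^{-\kappa_st}}{\kappa_s}
$$

decreases to zero as $\kappa_s$ grows from $\kappa_2$. For every $\kappa_2\ge\tilde\kappa$ there is thus exactly one $\hat G$ with the given $\sigma_2$ and $S_{Pb}$. From now on $\hat G$ denotes this solution.

The difference $\hat\Delta=G-\hat G$ satisfies $\hat\Delta(0)=\hat\Delta'(0)=0$ and

$$
\hat\Delta''=-\kappa_2e^{-\kappa_sT}c_1(T)\,,\qquad c_1(T)=\int dw\,\frac{\kappa}{\kappa_2}\,e^{(\kappa_s-\kappa)T}-1\,. \tag{18}
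$$

Like $c$, the function $c_1$ is convex and vanishes at zero. After two integrations, $\hat\Delta$ is first non-negative and then non-positive. The argument of Eq. (7) with $\omega=1/(G+\hat G)$ now gives

$$
\langle\hat G/T\rangle\le R_g\le R(k)\,. \tag{19}
$$

The lower bound is attained by $\hat G$. The upper bound remains optimal, because a weight $\epsilon\to0$ placed at $\kappa\propto1/\epsilon$ can supply the missing part of $\sigma_2$ without changing $G$ in the limit. The usual LTA formula is thus the extreme case: it gives the smallest $R_g$ compatible with $\sigma_2$ and $S_{Pb}$.

### B. Nuclear suppression in light nuclei

The same two solutions bound $G$ point by point at small thickness:

$$
G\le\tilde G\quad{\rm for}\ T\le T_c\,,\qquad G\ge\hat G\quad{\rm for}\ T\le T_c'\,. \tag{20}
$$

The thresholds are defined by integrals over the lead nucleus,

$$
\tilde G(T_c)=\frac{\int d^2\vec b\,\tilde G^2}{\int d^2\vec b\,\tilde G}=\frac{S_{Pb}^2\langle T\rangle}{R(k)}\,,\qquad T_c'=\frac{\int d^2\vec b\,T\,G_{\kappa_2}}{\int d^2\vec b\,G_{\kappa_2}}\,. \tag{21}
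$$

To prove the first inequality, let $E$ denote the average with weight $\tilde G\,d^2\vec b$. The equality of the suppression factors reads $2\int d^2\vec b\,\tilde G\Delta=-\int d^2\vec b\,\Delta^2$, so $E[\Delta]\le0$.

Introduce the variable $D(T)=\int_0^Tdt\,te^{-\tilde\kappa t}$. Since $d\Delta/dD=c/T$ is non-decreasing, $\Delta$ is convex in $D$. By Jensen's inequality, $\Delta\le0$ at $D=E[D]$. It also vanishes at $D=0$, so $\Delta\le0$ for all $D\le E[D]$. Finally, $D$ is convex in $\tilde G$ because $dD/d\tilde G=T$. The range $D\le E[D]$ therefore includes $\tilde G\le E[\tilde G]$, which is $T\le T_c$.

For the second inequality, let $E$ denote the average with weight $G_{\kappa_2}d^2\vec b$. The function $\phi\,e^{\kappa_2T}$ is convex with zero initial slope, so it is non-decreasing. Then so is its weighted running average $G/G_{\kappa_2}$, and the same holds for $\hat G/G_{\kappa_2}$. The argument of Eq. (7) with the non-increasing function $\omega=G_{\kappa_2}/(G+\hat G)$ gives $E[\hat\Delta]\ge0$.

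Define $D_2$ by $D_2''=Te^{-\kappa_sT}$ and $D_2(0)=D_2'(0)=0$. By Eq. (18), $d\hat\Delta/dD_2$ is $-\kappa_2$ times a running average of the non-decreasing function $c_1/T$. Hence $\hat\Delta$ is concave in $D_2$. As before, Jensen's inequality gives $\hat\Delta\ge0$ for $D_2\le E[D_2]$. Since $D_2$ is convex in $T$, this range includes $T\le E[T]=T_c'$.

For any nucleus whose maximal thickness is below both thresholds, Eq. (20) implies

$$
S_A[\hat G]\le S_A\le S_A[\tilde G]\,, \tag{22}
$$

and likewise for $R_g$ and for $g_A(x,\vec b)$ at every $\vec b$. These bounds are optimal for the same reason as Eq. (19). The upper one does not need $\sigma_2$.

For $^{16}$O, the harmonic-oscillator density [17] gives $T=0.81\,(1+0.871s)\,e^{-s}$ fm$^{-2}$, with $s=b^2/(1.833\ {\rm fm})^2$. This is below every $T_c$ in Table I. We evaluate $S_O^2$ as the average of $(G/T)^2$ with weight $T^2d^2\vec b$. The two-point Gaussian rule for this weight has nodes $0.721$ and $0.320$ fm$^{-2}$ and weights $0.712$ and $0.288$. The resulting upper limits form the last column of Table I.

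### C. Comparison with LTA predictions

At $x=10^{-3}$, the HERA diffractive data give $\sigma_2=21$ mb [7]. The model range $\sigma_{\rm soft}=26-45$ mb [3,7] then corresponds to $R_g=0.57-0.69$.

Instead of assuming this range, we take the representative measured value $S_{Pb}=0.62$. The eikonal solution has $k=1.364$, or $2\tilde\kappa=13$ mb. The two-component solution follows, with $k_s=\kappa_sT_0$, from

$$
S_{Pb}^2=\lambda^2+2\lambda(1-\lambda)\,\frac{3-J_0(k_s)-8J_3(k_s)}{2.1\,k_s}+(1-\lambda)^2S^2(k_s)\,. \tag{23}
$$

This gives $k_s=3.90$, or $\sigma_{\rm soft}=37$ mb, and $\lambda=0.437$. Also, $T_c'=1.33$ fm$^{-2}$, so Eq. (22) applies to oxygen. For every distribution of cross sections, we obtain

$$
0.649\le R_g^{Pb}\le0.655\,,\qquad0.78\le S_O\le0.83\,. \tag{24}
$$

The freedom in higher rescatterings thus contributes only $\pm0.003$ to $R_g$ in lead. This is smaller than the effect allowed for the real part in Sec. II A, and much smaller than the experimental error of $S_{Pb}$. For oxygen, corrections of relative order $1/A$ to the shadowing term add an uncertainty of about $0.01$.

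The two extreme solutions give $S_{\rm inc}=0.20$ and $0.27$, and the measured value $0.25$ lies between them. At this $x$, the HERA diffractive data and both LHC cross sections are therefore compatible with leading twist shadowing.

The derivation also shows what the agreement found in Ref. [3] tests. If $w$ is left free, the coherent lead data alone check only the inequality $\sigma_2\ge2\tilde\kappa$, here $21\ {\rm mb}\ge13$ mb. Equations (8) and (22) supply two-sided tests that cannot be met by adjusting $\sigma_{\rm soft}$.

## IV. Conclusions

The interpretation of $J/\psi$ photoproduction in UPCs has depended on models for scattering off three or more nucleons. We have shown that the non-negativity of the distribution of cross sections is enough to replace these models by inequalities.

At fixed $S_{Pb}>0.453$, the eikonal solution minimizes incoherent production. The central values of the CMS incoherent data then give $S_{Pb}\le0.60$, and through Eq. (17) $R_g\le0.64$, at $x\approx6.5\times10^{-5}$. At any opacity, the nuclear surface keeps $S_{\rm inc}/S_{Pb}^2$ at or above $0.33$.

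At fixed $S_{Pb}$ and $\sigma_2$, the eikonal and two-component solutions give optimal bounds on the gluon shadowing in lead and in light nuclei. At $x=10^{-3}$ they leave an interval of $1\%$ for $R_g$ in lead and predict $S_O=0.78-0.83$, which can be tested in oxygen UPCs at the LHC.

The inequalities are exact within Eqs. (1) and (3), and the lower bound in Eq. (8) also uses the profile (4). They do not account for nucleon correlations, finite coherence length, or next-to-leading order corrections to the relation between the amplitude and the gluon density. We have not refitted the data, and we do not settle whether $S_{Pb}(x)$ is flat at small $x$. That requires applying Eq. (8) to coherent and incoherent cross sections with consistent veto corrections and full covariances.
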